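# Three doors suffice: a short proof for visibility queries in simple polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore et al. (ICALP 2026) showed that the visibility polygon of a query point in a simple $n$-gon can be reported in $O(\log n+k)$ time using $O(n^{2+\varepsilon})$ space, where $k$ is the output size. They also obtained $O(\log n\log\log n+k)$ time using $O(n^2)$ space. We give a short, self-contained proof of both results. Their geodesic decomposition is replaced by a colouring of the vertices of an arbitrary triangulation, and both bounds come from one data structure.

## 1. Introduction

Let $P$ be a simple polygon with $n$ vertices. The *visibility polygon* $\mathrm{Vis}(q)$ of a point $q\in P$ consists of the points $p$ with $\overline{pq}\subseteq P$. We want to preprocess $P$ so that $\mathrm{Vis}(q)$ can be reported quickly for any $q$. Write $k$ for the size of $\mathrm{Vis}(q)$. The known structures with query time $O(\mathrm{polylog}\,n+k)$ are the following.

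| Source | Query time | Space | Preprocessing |
|---|---|---|---|
| Bose, Lubiw, Munro [3]; Guibas, Motwani, Raghavan [8] | $O(\log n+k)$ | $O(n^3)$ | $O(n^3\log n)$ |
| Aronov, Guibas, Teichmann, Zhang [1] | $O(\log^2 n+k)$ | $O(n^2)$ | $O(n^2\log n)$ |
| **(A)** Bhore et al. [2, §5] | $O(\log n+k)$ | $O(n^{2+\varepsilon})$ | $O(n^{2+\varepsilon})$ |
| **(B)** Bhore et al. [2, §6] | $O(\log n\log\log n+k)$ | $O(n^2)$ | $O(n^2\log n)$ |

Result (A) is the main theorem of [2]. Both (A) and (B) are proved there in a stronger form: a search tree describing $\mathrm{Vis}(q)$ is produced in the stated time without the term $k$. We prove both in this form.

**Theorem 1.** *Let $2\le r\le n$. In $O(rn^2\log n)$ time one can build a data structure of size $O(rn^2)$ with the following property. Given any $q\in P$, it returns, in time*
$$O\big(\log n\cdot\log(2\log_r n)\big),$$
*a search tree of height $O(\log n)$ that stores the edges of $P$ visible from $q$, in order, together with the vertices that delimit their visible parts. From this tree $\mathrm{Vis}(q)$ can be reported in $O(k)$ time.*

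Taking $r=n^{\varepsilon/2}$ gives (A), and taking $r=2$ gives (B).

### What is new

The contribution is the proof, which also gives the trade-off between (A) and (B). We do not improve (A) or (B) themselves, and we do not treat the results of [2] on subquadratic space and boundary queries.

To our knowledge, the only previous proof of (A) is that of [2]. It uses subpolygons attached to the rest of $P$ by a *single* diagonal. These do not cover $P$, and most of the work goes into the leftover "cores" [2, §4]. That work includes a data structure for geodesic triangles, a nested decomposition into pockets and subpockets, and a charging argument for their total visibility complexity. Result (B) then needs a hybrid with a second decomposition.

Our observation is that three diagonals serve as well as one. Small pieces with at most three such "doors" do cover $P$, and they can be read off any triangulation (Lemma 2). There are then no cores, and a query repeats a single operation, opening a door. The proof uses no geodesics, no shortest-path or ray-shooting structures, and no result of [2].

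### Credit

Lemma 3 and the method of growing the visibility polygon across diagonals are due to Aronov et al. [1]; see also the triangular expansion algorithm [4]. For completeness we prove Lemma 3 from scratch, using the dual subdivision of Chazelle and Guibas [5]. A reader who accepts it from [1] can skip its proof.

Lemma 2 is an explicit version of a familiar kind of tree partition. Compare Frederickson's clusters [7] and the junctions and corridors of [10]. Its proof uses the walk from Sperner's lemma. The idea of spending space to skip levels, with geometric or doubly exponential scales, is taken from [2].

### Standard tools

We work in the real RAM, and all bounds are deterministic and worst-case. We use these classical facts.

- A simple polygon can be triangulated in $O(n\log n)$ time [6]. A single visibility polygon can be computed in $O(n)$ time [9].
- An arrangement of $W$ lines has $O(W^2)$ *cells* (faces, edges and vertices) and can be built in $O(W^2)$ time [6].
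- A planar subdivision of size $N$ can be preprocessed in $O(N\log N)$ time and $O(N)$ space for point location in $O(\log N)$ time [11].

## 2. Views and lists

Number the vertices of $P$ counterclockwise from $0$ to $n-1$, and fix any triangulation. A *diagonal* is a diagonal of this triangulation. A *subpolygon* is a union of triangles that form a subtree of the dual tree. It is a simple polygon whose vertices appear in the same cyclic order as on $P$.

We store the answers for the $n$ vertices explicitly, in $O(n^2)$ time and space. So we may assume that the query point $q$ is not a vertex. No general position is assumed. As usual we regard $\mathrm{Vis}(q)$ as a polygon, without zero-width antennae; Section 6 shows how to add them.

**Views.** Let $Q$ be a subpolygon containing $q$. A *sector* is a triple $(e,u,v)$, consisting of an edge $e$ of $Q$ and two vertices, with the following property. The open counterclockwise interval of directions from $\overrightarrow{qu}$ to $\overrightarrow{qv}$ is nonempty, and every ray from $q$ in it first leaves $Q$ through the interior of $e$. If $q$ lies on $e$, the rays pointing out of $Q$ leave through $e$ at once.

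A *view* of $Q$ is a list of sectors such that:

- their intervals are disjoint and cover all but finitely many directions;
- their edges are distinct;
- the list is in counterclockwise order both by direction and by the position of the edge on the boundary.

A view of $P$ is the description promised in Theorem 1. To report $\mathrm{Vis}(q)$, cut each edge $e$ down to the part between its two bounding rays (or to the point $q$, if $q\in e$), and join consecutive parts by segments. This takes $O(k)$ time.

**Lists.** A list is stored at the leaves of a binary tree in which every internal node has two children and points to its last leaf. Nodes are never modified, so lists can share subtrees. We never rebalance.

Two lists are concatenated by adding one root. In time proportional to the height, we can search a sorted list, extract a contiguous sublist, or change one item. The last two operations copy at most two root-to-leaf paths, omitting nodes left with one child, and they do not increase the height.

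## 3. Pieces with three doors

For an integer $s\ge1$, give vertex $j$ the colour $\lfloor j/s\rfloor$. Call a triangle *rainbow* if its vertices have three different colours. An *$s$-door* is a diagonal that is a side of a rainbow triangle. Cutting $P$ along all $s$-doors gives subpolygons, the *$s$-pieces*.

**Lemma 2.** *There are at most $3n/s$ doors. Each piece has at most $3s$ vertices and at most three doors on its boundary.*

*Proof.* Call a segment *bichromatic* if its endpoints have different colours. Extend the dual tree by a leaf for each edge of $P$, and keep only the links that cross bichromatic segments. A triangle has $0$, $2$ or $3$ bichromatic sides. So the leaves of the resulting forest are the bichromatic edges of $P$, of which there are at most $\lceil n/s\rceil$. Its nodes of degree three are the rainbow triangles. A tree with $\ell\geq 2$ leaves has at most $\ell-2$ nodes of degree three. Hence there are at most $n/s$ rainbow triangles and at most $3n/s$ doors.

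A rainbow triangle is a piece by itself and satisfies the claim. Let $Q$ be any other piece. Doors are bichromatic, so if $Q$ has only one colour, it has at most $s$ vertices and no doors.

Otherwise, enter $Q$ through a boundary edge with two colours $\alpha\ne\beta$. No triangle of $Q$ is rainbow, so a triangle with one $\alpha\beta$-side has exactly one other. Keep crossing these sides. The dual graph is a tree, so the walk leaves $Q$ through a second $\alpha\beta$-edge.

Each colour occupies a contiguous arc of the vertices of $Q$. The arcs of $\alpha$ and $\beta$ are thus adjacent at both ends, and so they contain all vertices of $Q$. Hence $Q$ has at most $2s$ vertices. It has exactly two bichromatic edges, and therefore at most two doors. ∎

These partitions are nested. If $s'$ divides $s$, a triangle that is rainbow for $s$ is rainbow for $s'$, so every $s'$-piece lies in an $s$-piece. For $s\ge n$ the only piece is $P$, and for $s=1$ the pieces are the triangles. Each partition can be computed in $O(n)$ time.

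## 4. Looking through one door

Let $d$ be an edge of a subpolygon $B$. Let $H$ be the closed half-plane bounded by the line of $d$ that does not contain the triangle of $B$ at $d$. For $q\in H$, consider the rays from $q$ that cross the interior of $d$ into $B$. Ignore whatever they meet before $d$, and follow each from $d$ until it first leaves $B$. A *view of $B$ through $d$* is defined as in Section 2, using only these rays.

**Lemma 3** (cf. [1])**.** *If $B$ has $m$ vertices, then in $O(m^2\log m)$ time one can build a structure of size $O(m^2)$ that, given $q\in H$, returns in $O(\log m)$ time a view of $B$ through $d$, stored in a tree of height $O(\log m)$.*

*Proof.* Choose coordinates, preserving orientation, so that $d$ joins $(0,0)$ to $(0,1)$ and $H=\{x\le0\}$. Order the vertices and the other edges of $B$ counterclockwise, from $(0,0)$ to $(0,1)$. Represent the line $y=ax+b$ by the dual point $(a,b)$. The lines through a point $p$ then form the dual line $p^*=\{(a,b): ax_p+b=y_p\}$.

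*Step 1: classify lines by their exit edge.* For an edge or diagonal $g$ of $B$, let $F_g$ be the set of lines that, followed rightwards from the interior of $d$, cross the interior of $g$ without first leaving $B$ or touching a vertex. Thus $F_d$ is the strip $0<b<1$.

Process the triangles in order of distance from $d$ in the dual tree. Suppose a triangle with vertices $u<v<w$ is entered through $uw$. A line of $F_{uw}$ passes above $u$ and below $w$. It leaves the triangle through $uv$ if it passes below $v$, and through $vw$ if it passes above $v$. So $F_{uv}$ and $F_{vw}$ are the parts of $F_{uw}$ on the two sides of $v^*$. By induction, all these sets are open convex polygons, possibly empty or unbounded.

If $v^*$ meets $F_{uw}$, we call this a *cut*. In that case some line reaches $v$ after crossing $d$ rightwards, so
$$x_v>0\quad\text{for every cut.}\tag{1}$$
Label the two sides created by the cut with $v$, and label the sides of the strip with the corresponding endpoints of $d$.

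There are at most $m-2$ cuts, and each increases the total number of corners by at most four. So the polygons $F_e$, for the edges $e\ne d$ of $B$, have at most $4m$ corners in total, and they can be computed in $O(m^2)$ time. Discard the edges with $F_e=\emptyset$.

*Step 2: read off the view.* Let $q\in H$. Moving along $q^*$ with increasing $a$ turns the ray from $q$ counterclockwise. If $q^*$ meets $F_e$, the interval $q^*\cap F_e$ is a sector for $e$. Its two vertices are the labels of the sides through which $q^*$ enters and leaves $F_e$. At a corner, either label will do. An unbounded end occurs only when $q\in d$, and its vertex is the corresponding endpoint of $d$.

By (1), no cut is parallel to $q^*$, so these sectors cover all but finitely many of the rays through $d$. If $e$ precedes $e'$, then $F_e$ and $F_{e'}$ were separated by a cut at some vertex $v$. The lines of $F_e$ pass below $v$, and those of $F_{e'}$ pass above it. Since $x_v>0\ge x_q$, among lines through $q$ the former have smaller slopes. Hence the sectors, listed in the order of their edges, form a view.

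Let $L_e$ consist of the $y$-axis and the lines represented by the corners of $F_e$. We claim that *the cell containing $q$ in the arrangement of $L_e$ determines the sector of $e$, or its absence.*

Put $f(a,b)=ax_q+b-y_q$, so that $q^*=\{f=0\}$. The cell determines the sign of $f$ at each corner of $F_e$. Every side of $F_e$ has a corner, because the first cut crosses the strip. Unbounded sides are parallel to the strip, so the sign of $x_q$ determines whether $f$ increases, decreases or is constant along them. These data determine whether $q^*$ meets $F_e$, and through which sides or corners it enters and leaves. This proves the claim.

*Step 3: store all views.* For a sequence $E$ of consecutive remaining edges, let $W(E)=\sum_{e\in E}|L_e|$, and let $\mathcal A(E)$ be the arrangement of $\bigcup_{e\in E}L_e$. By Step 2, the list of sectors with edges in $E$ is the same for all points in a cell of $\mathcal A(E)$ inside $H$. We build $\mathcal A(E)$ with a point-location structure and store this list with each such cell, as follows.

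If $E$ is empty, so is the list. Otherwise split $E$ at its weighted median, as $E_1,e,E_2$ with $W(E_1),W(E_2)\le W(E)/2$, and recurse on $E_1$ and $E_2$. For each cell of $\mathcal A(E)$ inside $H$:

1. Pick a point $q$ in the cell, and fetch its lists from $\mathcal A(E_1)$ and $\mathcal A(E_2)$.
2. Find the sector of $e$, if any, by intersecting $q^*$ with the convex polygon $F_e$ using binary search.
3. Concatenate the three lists in order.

This costs $O(\log m)$ time and at most three new nodes per cell.

The full sequence has weight $W\le5m$. The sequences at recursion depth $j$ are disjoint and have weight at most $W/2^j$, so their squared weights sum to at most $W^2/2^j$. Hence there are $O(m^2)$ cells in all, which gives the space and time bounds. Each level of recursion adds at most two to the height of a list, so the heights are $O(\log m)$. A query is one point location in the top arrangement. ∎

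## 5. Proof of Theorem 1

Let $s_0>s_1>\dots>s_h=1$ be powers of two with $n\le s_0<2n$. We choose them at the end. Note that $h=O(\log n)$.

### The data structure

For $i=1,\dots,h$, consider each $s_i$-door $d$ that is not an $s_{i-1}$-door. It lies inside an $s_{i-1}$-piece and splits that piece into two subpolygons. Build the structure of Lemma 3 for each of the two, with respect to $d$.

Also build a point-location structure for the triangulation. Record the $h+1$ pieces containing each triangle, and the doors of each piece.

By Lemmas 2 and 3, the total size is
$$O\Big(n^2+\sum_{i=1}^{h}\frac{n}{s_i}\,s_{i-1}^2\Big),\tag{2}$$
and the preprocessing time is at most $O(\log n)$ times this bound.

### The query

Find a triangle $T$ containing $q$. Let
$$T=R_h\subseteq R_{h-1}\subseteq\dots\subseteq R_0=P$$
be the pieces containing $T$, where $R_i$ is an $s_i$-piece.

We maintain a view of a growing subpolygon $Q$. Initially $Q=T$, and the view has one sector $(uv,u,v)$ for each counterclockwise side $uv$ of $T$. To search the list by edge, we compare the numbers of the edges' first endpoints, counted cyclically from the vertex of $T$ where the list starts.

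By Lemma 2, $R_{i-1}$ is obtained from $R_i$ by attaching at most three subpolygons along doors of $R_i$. Each of them has a structure from Lemma 3. For $i=h,\dots,1$ we attach them one at a time. To attach $B$ along $d$, we *open the door* $d$:

1. Search the current view for a sector $(d,u,v)$. If there is none, leave the list unchanged and skip the remaining steps.
2. Since rays from $q$ cross $d$ into $B$, the point $q$ lies in the half-plane $H$ of Lemma 3. Fetch a view of $B$ through $d$.
3. Searching by direction, extract from this view the sectors that overlap the open interval from $\overrightarrow{qu}$ to $\overrightarrow{qv}$. Make the first of them start at $u$ and the last end at $v$.
4. Replace $(d,u,v)$ in the current view by this sublist.

The result is a view of $Q\cup B$. Indeed, $Q\cap B=d$, so a ray that first leaves $Q$ through the interior of another edge also leaves $Q\cup B$ there. A ray that first leaves $Q$ through the interior of $d$ enters $B$. It cannot cross $d$ again, so it leaves $Q\cup B$ where it leaves $B$. Finally, the other edges of $B$ take the place of $d$ along the boundary, so both orders of the list are preserved.

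After at most $3h$ openings we have a view of $P$. Each opening concatenates a prefix of the old list, a sublist of the fetched list, and a suffix of the old list. The new height therefore exceeds the larger of the old and fetched heights by at most two. So all heights are $O(\log n+h)=O(\log n)$, each opening takes $O(\log n)$ time, and the query takes $O(h\log n)$ time.

### The scales

For (A) alone, take the ratios $s_{i-1}/s_i$ to be about $n^{\varepsilon/2}$. Then $h=O(1/\varepsilon)$ and each term of (2) is $O(n^{2+\varepsilon/2})$, which proves (A).

For general $r$, let $t=\lfloor\log_2 r\rfloor\ge1$ and put
$$p_0=0,\qquad p_i=t+\lfloor 3p_{i-1}/2\rfloor,\qquad s_i=\max\{1,\;s_0/2^{p_i}\}.$$
Let $h$ be the first index with $s_h=1$. For $1\le i\le h$,
$$\frac{n\,s_{i-1}^2}{s_i}\;\le\; n\,s_0\,2^{\,p_i-2p_{i-1}}\;\le\;2rn^2\,2^{-p_{i-1}/2}.$$
The $p_i$ are strictly increasing integers, so (2) is $O(rn^2)$. Also $p_i\ge t\,(3/2)^{i-1}$ for $i\ge1$, so $h=O(\log(2\log_r n))$. This proves Theorem 1. ∎

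## 6. Two variations on the output

**Strictly balanced trees.** Our output tree has height $O(\log n)$. To get height $O(\log k)$, store all lists as AVL trees, and split and join them with path copying. Each operation then takes $O(\log n)$ time and creates $O(\log n)$ nodes. The time bounds are unchanged and the space grows by a factor $O(\log n)$, which does not affect (A).

**Antennae.** If $q$ is collinear with two vertices, the set of visible points may include segments of zero width. These can lie only on a ray separating two consecutive sectors, say with edges $e$ and $e'$.

If one of these edges contains $q$, the ray runs along that edge. Otherwise the ray meets them at visible points $p\in e$ and $p'\in e'$. If $p=p'$, or if one of the two points is interior to its edge, the ray leaves $P$ at that point and there is no antenna. In the remaining case $p$ and $p'$ are distinct vertices.

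So every antenna lies on a line through two known vertices. For each ordered pair of vertices, store the point where the ray from the first through the second first leaves $P$. This table has size $O(n^2)$, and an angular sweep around each vertex fills it in $O(n^2\log n)$ total time. It supplies each antenna in constant time during reporting.

## References

[1] B. Aronov, L. J. Guibas, M. Teichmann, L. Zhang. Visibility queries and maintenance in simple polygons. *Discrete Comput. Geom.* 27 (2002), 461–483.

[2] S. Bhore, C.-H. Liu, A. M. Naredla, Y. Nekrich, E. Oh, A. van Renssen, F. Staals, H. Wang, J. Xue. Visibility queries in simple polygons. *ICALP 2026*, LIPIcs 374, article 33. Section numbers refer to the full version, arXiv:2605.03334.

[3] P. Bose, A. Lubiw, J. I. Munro. Efficient visibility queries in simple polygons. *Comput. Geom.* 23 (2002), 313–335.

[4] F. Bungiu, M. Hemmer, J. Hershberger, K. Huang, A. Kröller. Efficient computation of visibility polygons. arXiv:1403.3905, 2014.

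[5] B. Chazelle, L. J. Guibas. Visibility and intersection problems in plane geometry. *Discrete Comput. Geom.* 4 (1989), 551–581.

[6] M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*, 3rd ed. Springer, 2008.

[7] G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. *SIAM J. Comput.* 26 (1997), 484–538.

[8] L. J. Guibas, R. Motwani, P. Raghavan. The robot localization problem. *SIAM J. Comput.* 26 (1997), 1120–1138.

[9] B. Joe, R. B. Simpson. Corrections to Lee's visibility polygon algorithm. *BIT* 27 (1987), 458–473.

[10] S. Kapoor, S. N. Maheshwari, J. S. B. Mitchell. An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane. *Discrete Comput. Geom.* 18 (1997), 377–383.

[11] D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12 (1983), 28–35.
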